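\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\newcommand{\upP}{\mathrm{P}}
\newcommand{\upH}{\mathrm{H}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bd}{\partial}

\title{Rigidity and ascent for strand-Koszul homology algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a standard graded commutative algebra with Koszul homology algebra $H$. By a theorem of Myers, $H$ is strand-Koszul exactly when $R$ is Koszul and every Betti number of the residue field attains an upper bound determined by $H$. We prove that it is enough for the bound to be attained asymptotically along a subsequence, and that for quadratic monomial algebras a single Betti number decides. We also prove an ascent theorem. It shows that the edge ideals of all weakly chordal graphs have strand-Koszul homology, and it leads to a classification for graphs with one cycle. Finally, we construct normal Koszul domains whose Koszul homology is not generated by its linear strand, which answers a question of Boocher, D'Al\`\i, Grifo, Monta\~no, and Sammartano.
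\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and let $R=Q/I$, where $Q=k[X_1,\ldots,X_n]$ and $I\subseteq\mfm_Q^2$ is a homogeneous ideal. The homology $H=\Tor^Q(R,k)$ of the Koszul complex $K$ of $R$ is a finite-dimensional algebra, and the rows, or \textit{strands}, of the Betti table of $R$ give it a grading. Myers \cite{Myers} calls $H$ \textit{strand-Koszul} if it is a Koszul algebra for this grading. His main theorem \cite[Theorem B]{Myers} says that this happens if and only if $R$ is Koszul and $K$ is \textit{quasi-formal} in the sense of Positselski \cite{Positselski}, meaning that the Eilenberg--Moore spectral sequence of $K$ degenerates on its second page.

Quasi-formality can be read from Betti numbers. Set $\beta_m=\dim_k\Tor^R_m(k,k)$, and define integers $b_m$ by
\[
\sum_m b_mt^m=(1+t)^n\sum_{p,q}\dim_k\Tor_p^H(k,k)_q\;t^{p+q},
\]
where $q$ is the homological degree inherited from $H$. Then $\beta_m\leq b_m$, and $K$ is quasi-formal if and only if equality holds for every $m$; see \cite[\S2.5]{Myers}. Thus both sides of Myers' equivalence consist of infinitely many exact conditions.

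Our main result replaces each side by an asymptotic condition, and in the monomial case by a finite one. Write $\tau_p=\dim_k\Tor^H_p(k,k)$, and let $\nu_p$ be the dimension of the part of $\Tor^H_p(k,k)$ lying outside strand $p$.

\begin{thmA}
If $I\neq0$, then the following statements are equivalent.
\begin{enumerate}
\item $H$ is strand-Koszul.
\item $R$ is Koszul and $K$ is quasi-formal.
\item $\liminf_{p\to\infty}\nu_p/\tau_p=0$.
\item $R$ is Koszul and $\liminf_{m\to\infty}b_m/\beta_m=1$.
\end{enumerate}
If $I$ is generated by quadratic monomials whose least common multiple has degree $d$, then they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{4}
\item $\nu_p=0$ for some nonnegative integer $p\geq\lfloor d/2\rfloor-2$.
\item $b_m=\beta_m$ for some integer $m\geq d-1$.
\end{enumerate}
\end{thmA}

The equivalence of (1) and (2) is Myers' theorem, and we use it. The bound in (5) cannot be lowered for $d=7$, $9$, or $11$.

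Our second result produces strand-Koszul homology inductively, without a presentation of $H$. When several rings are in play we write $K^R$ and $H^R$.

\begin{thmB}
Let $A$ be a standard graded quotient of $Q$ such that $H^A$ is strand-Koszul, and let $R=A/J$ for an ideal $J$ generated by quadrics. Then $H^R$ is strand-Koszul in each of the following cases.
\begin{enumerate}
\item The $Q$-module $J$ has a linear resolution.
\item The ideal $J=(f)$ is principal, the map of graded algebras $A\to A/(0:f)$ has a section, and the map $\Tor^Q(J,k)\to\Tor^Q(A,k)$ is zero.
\end{enumerate}
\end{thmB}

Myers \cite[Theorem C]{Myers} established strand-Koszulness for six classes of algebras. Among them are the quotients by edge ideals of paths, the Koszul algebras with three relations, and, under a restriction in characteristic $2$, short Gorenstein algebras. Diethorn \cite{Diethorn} proved for forests the weaker statement that $H$ is generated by its linear strand. In characteristic $0$, Sam, VandeBogert, and Weyman \cite{SVW} recently proved Koszulness of the Tor algebras of determinantal rings. A related condition, which requires $K$ to be formal but allows other gradings on $H$, is studied by Briggs, Cameron, Letz, and Pollitz \cite{BCLP}.

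A graph is \textit{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$. Forests, chordal graphs, chordal bipartite graphs, and their complements are examples.

\begin{thmC}
Over any field, $H$ is strand-Koszul in each of the following cases.
\begin{enumerate}
\item $I$ is generated by quadratic monomials, and the squarefree ones among them are the edges of a weakly chordal graph.
\item $I$ is the binomial edge ideal of a closed graph.
\item $I$ is generated by quadrics and contains $(X_1,\ldots,X_a)^2+(X_{a+1},\ldots,X_n)^2$ for some $a$.
\item $R$ is Koszul, and $I$ has at most four generators or is an almost complete intersection.
\item $R$ is Gorenstein of regularity $2$ and codimension at least $2$.
\end{enumerate}
Moreover, if $I$ is the edge ideal of a graph with exactly one cycle, then $H$ is strand-Koszul if and only if that cycle has length $3$, $4$, $5$, $6$, or $8$.
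\end{thmC}

Cases (1), (4), and (5) extend the three classes of Myers named above. The last two follow quickly from known structure theorems. Among cycles, failure was known for lengths $7,10,13,\ldots$ by \cite{BDGMS}, and for length $9$ by a computation in \cite{Myers}.

It remains to ask whether quasi-formality is automatic for sufficiently good Koszul algebras. Boocher, D'Al\`\i, Grifo, Monta\~no, and Sammartano \cite[Question 3.16]{BDGMS} asked whether there is a Koszul \textit{domain} whose Koszul homology is not generated by its linear strand. The question is repeated in \cite{Myers} and \cite[Question 6.9]{DiethornSurvey}, and we know of no earlier answer.

\begin{thmD}
Let $g=12e+3$ with $e\geq1$, and let $(X,L)$ be a very general pair consisting of a smooth complex projective curve of genus $g$ and a line bundle of degree $2g$. Then $R=\bigoplus_{j\geq 0}\upH^0(X,L^j)$ is a normal Cohen--Macaulay Koszul domain, and $H$ is not generated by its linear strand. In particular, $K$ is not quasi-formal.
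\end{thmD}

Section 1 fixes conventions and proves two lemmas on change of rings. Theorems A and B are proved in section 2, Theorem C in section 3, and Theorem D in section 4.

\section{Definitions and preliminaries}

We keep the notation of the introduction. All ideals, modules, and maps are graded.

\subsection{Strands and regularity}

An element of homological degree $i$ and internal degree $j$ has \textit{strand} $j-i$. We call a bigraded $k$-algebra $B$ \textit{admissible} if it is finite-dimensional, it is strictly graded-commutative for the homological degree, and $B=k\oplus B_+$ with $B_+$ in positive strands. Koszul homology algebras are admissible. Left and right modules over such an algebra are identified by the usual sign rule.

For a module $N$ over a connected graded algebra $B$, set
\[
\reg_BN=\sup\{s-p:\Tor^B_p(k,N)\text{ is nonzero in degree }s\}.
\]
For admissible algebras, degree here always means strand. An exact sequence $0\to N_1\to N_2\to N_3\to0$ gives
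\begin{equation}\label{eqn:reg}
\reg N_2\leq\max\{\reg N_1,\reg N_3\},\qquad
\reg N_3\leq\max\{\reg N_1-1,\reg N_2\}.
\end{equation}
In particular, over a Koszul algebra a finite-dimensional module concentrated in degrees $\leq s$ has regularity $\leq s$.

Let $B$ be admissible. An element of $\Tor_p^B(k,k)$ of strand $s$ has \textit{defect} $s-p$, which is nonnegative. We call it \textit{nonlinear} if its defect is positive. We write $\upP^B_N$ for the generating series of $\Tor^B(k,N)$, in which $z$ records $p$ and $w$ records the strand. Further gradings are recorded by further variables.

\subsection{Koszul complexes}\label{subsec:koszul}

We write $x_i$ for the image of $X_i$ in $R$, and $t_i$ for the exterior variable of $K$ with $\bd t_i=x_i$. For an $R$-module $M$, the space $H(M)=\upH(K\otimes_RM)=\Tor^Q(M,k)$ is an $H$-module. The Eilenberg--Moore spectral sequence is
\begin{equation}\label{eqn:EM}
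E^2_{pqj}=\Tor_p^H(k,k)_{qj}\Rightarrow\Tor^K_{p+q}(k,k)_j,
\qquad d^r\colon E^r_{pqj}\to E^r_{p-r,q+r-1,j}.
\end{equation}
The term $E^r_{pqj}$ has \textit{total degree} $p+q$ and defect $j-p-q$. Every differential raises the defect by $1$.

We use two facts from \cite[\S2.2]{Myers}. First,
\begin{equation}\label{eqn:RK}
\sum_m\beta_mt^m=(1+t)^n\sum_m\dim_k\Tor^K_m(k,k)\,t^m.
\end{equation}
Second, if $R$ is Koszul then $\Tor^K_m(k,k)_j=0$ for $j\neq m$. In that case $E^\infty$ is concentrated in defect $0$.

\subsection{Retracts}

The next lemma is the graded-commutative form of results of Herzog \cite{Herzog} and Gulliksen \cite{Gulliksen}.

\begin{lem}\label{lem:retract}
Let $C\to B\to C$ be maps of admissible algebras whose composite is the identity.
\begin{enumerate}
\item For each finite $C$-module $N$ we have $\upP^B_N=\upP^C_N\,\upP^B_C$.
\item If $B$ is strand-Koszul, then so is $C$, and $\reg_BC=0$.
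\item If $B$ is a trivial extension $C\ltimes N$, then $\upP^B_k=\upP^C_k/(1-z\upP^C_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ and $G$ be minimal free resolutions of $C$ and $k$ over $B$. By graded-commutativity, the maps
\[
C\otimes_BG\longleftarrow F\otimes_BG\longrightarrow F\otimes_Bk=\Tor^B(C,k)
\]
are quasi-isomorphisms of complexes of $B$-modules. Restrict scalars along $C\to B$. We find that $C\otimes_BG$, a complex of free $C$-modules, is quasi-isomorphic to $\Tor^B(C,k)$ with trivial action and zero differential. Therefore $N\otimes_BG=N\otimes_C(C\otimes_BG)$ has homology $\Tor^C(N,k)\otimes_k\Tor^B(C,k)$, which proves (1).

Taking $N=k$ gives (2), because both factors have nonnegative coefficients and constant term $1$. In (3), the sequence $0\to N\to B\to C\to0$ gives
\[
\upP^B_C=1+z\upP^B_N=1+z\upP^C_N\upP^B_C.
\]
Solve for $\upP^B_C$ and apply (1) to $k$.
\end{proof}

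\subsection{Maps of regularity one}

The following criterion is known; see \cite[Chapter 2, \S5]{PP}. We recall the proof because our maps will not be surjective.

\begin{lem}\label{lem:regOne}
Let $B\to C$ be a map of connected graded algebras. If $B$ is Koszul and $\reg_BC\leq1$, then $C$ is Koszul.
\end{lem}

\begin{proof}
The right $C$-module $M_q=\Tor^B_q(k,C)$ lies in degrees $\leq q+1$, and there is a spectral sequence
\[
E^2_{pq}=\Tor^C_p(M_q,k)\Rightarrow\Tor^B_{p+q}(k,k).
\]
Let $p\geq1$, and assume that $\Tor_i^C(k,k)$ lies in degrees $\leq i$ for all $i<p$. Then $E^2_{p-r,r-1}$ lies in degrees $\leq p$ for all $r\geq2$. So does $E^\infty_{p0}$, and hence so does $E^2_{p0}=\Tor^C_p(M_0,k)$. The kernel $M$ of $M_0\to k$ is concentrated in degree $1$. The exact sequence
\[
\Tor^C_p(M_0,k)\to\Tor^C_p(k,k)\to\Tor^C_{p-1}(M,k)
\]
now shows that $\Tor_p^C(k,k)$ lies in degrees $\leq p$.
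\end{proof}

\section{Rigidity and ascent of strand-Koszulness}

Set $\ell=\ell(R)=\inf\{p:\nu_p\neq0\}$. Thus $\ell\geq1$, and $\ell=\infty$ exactly when $H$ is strand-Koszul. We show that one nonlinear syzygy forces a positive proportion of all later syzygies to be nonlinear. We then locate the first one.

\subsection{Propagation of nonlinear syzygies}

\begin{prop}\label{prop:gap}
Suppose $\ell<\infty$. Let $h$ be the dimension of the linear strand of $H$, and let $a$ be the total degree of any nonzero nonlinear component of $\Tor_\ell^H(k,k)$.
\begin{enumerate}
\item For all $p\geq\ell$ we have $\tau_p\leq(1+h^\ell)\nu_p$.
\item If $R$ is Koszul, then $b_m\geq(1+n^{-a})\beta_m$ for all $m\geq a$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $H$ is graded-commutative, the shuffle product and the deconcatenation coproduct on the bar construction make $\Tor^H(k,k)$ a connected trigraded Hopf algebra. Its graded dual is $\mathcal E=\Ext_H(k,k)$. The defect is additive and nonnegative, so the part $D\subseteq\mathcal E$ of defect $0$ is a Hopf subalgebra. By the theorem of Milnor and Moore \cite[Theorem 4.4]{MilnorMoore}, a connected Hopf algebra is free over any Hopf subalgebra. Hence homogeneous lifts of a basis of $\mathcal E/D_+\mathcal E$ form a $D$-basis of $\mathcal E$.

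Choose a nonzero homogeneous $\xi\in\Ext^\ell_H(k,k)$ of positive defect and total degree $a$. Every element of $D_+\mathcal E$ of cohomological degree $\ell$ has defect $0$, by minimality of $\ell$. So $\xi$ belongs to a $D$-basis, and $D\xi$ is a free $D$-module lying in positive defect.

The diagonal subalgebra $D$ is generated by $D^1$, which has dimension $h$; see \cite[Chapter 1, \S3]{PP}. For $p\geq\ell$ it follows that
\[
\tau_p-\nu_p=\dim_kD^p\leq h^\ell\dim_kD^{p-\ell}\leq h^\ell\nu_p.
\]
This proves (1).

Let $\mathcal E(t)$ and $D(t)$ be the Hilbert series for the total degree. The inclusion $D\oplus D\xi\subseteq\mathcal E$ gives $\mathcal E(t)\geq(1+t^a)D(t)$ coefficientwise. If $R$ is Koszul, then the page $E^\infty$ of \eqref{eqn:EM} lies in defect $0$, so $D(t)\geq\sum_m\dim_k\Tor_m^K(k,k)t^m$. Multiplying by $(1+t)^n$ and using \eqref{eqn:RK}, we obtain
\[
b_m\geq\beta_m+\beta_{m-a}.
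\]
Finally, $\Ext_R(k,k)$ is generated by $n$ elements of degree $1$, so $\beta_m\leq n^a\beta_{m-a}$. This proves (2).
\end{proof}

\subsection{The first nonlinear syzygy}\label{subsec:first}

\begin{lem}\label{lem:degree}
If $R$ is Koszul and $\ell<\infty$, then every nonzero nonlinear component of $\Tor^H_\ell(k,k)$ has internal degree at least $2\ell+4$.
\end{lem}

\begin{proof}
Let $E^2_{\ell qj}$ be such a component in \eqref{eqn:EM}. The differentials leaving this position end in nonlinear components of earlier columns, which vanish. Since $E^\infty_{\ell qj}=0$, a nonzero differential must arrive from column $\ell+r$ for some $r\geq2$. The ideal $H_+$ lies in internal degrees $\geq2$, so the bar construction shows that $\Tor^H_{\ell+r}(k,k)$ lies in internal degrees $\geq2(\ell+r)$.
\end{proof}

For a simple graph $G$ with vertex set $V$, let $R_G$ be the quotient of $k[X_v:v\in V]$ by the edge ideal of $G$. It is Koszul by \cite{Froberg}. Its Koszul homology $H^G$ is $\bbz^V$-graded and is concentrated in squarefree multidegrees, which we identify with subsets of $V$. For the induced subgraph $G[U]$ we have
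\begin{equation}\label{eqn:induced}
H^{G[U]}=\bigoplus_{W\subseteq U}H^G_W,
\end{equation}
and this algebra is a retract of $H^G$.

The idea of the next proof goes back to Backelin's work \cite{Backelin} on the denominators of Poincar\'e series of monomial rings. We apply it to $H$ in place of $R$.

\begin{prop}\label{prop:squarefree}
Suppose $R=R_G$ and $\ell<\infty$. Then $\Tor_\ell^H(k,k)$ has a nonzero nonlinear component in some squarefree multidegree $U$, and $|U|\geq2\ell+4$.
\end{prop}

\begin{proof}
Record the multidegree by variables $y_v$, so that $\upP=\upP^H_k$ is a power series in the $y_v$ with coefficients in $\bbz[z,w]$ and constant term $1$.

Fix $v\in V$, and let $C$ and $N$ be the parts of $H$ of degree $0$ and $1$ at $v$. Then $H=C\ltimes N$, and Lemma \ref{lem:retract}(3) gives
\[
1/\upP=(1-z\upP^C_N)/\upP^C_k.
\]
The series $\upP^C_k$ and $y_v^{-1}\upP^C_N$ do not involve $y_v$. Thus $1/\upP$ has degree at most $1$ in $y_v$. As $v$ was arbitrary, only squarefree monomials in the $y_v$ occur in $1/\upP$.

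Reduce coefficients modulo $z^{\ell+1}$, and let $\Gamma$ be the subring of $\bbz[z,w]/(z^{\ell+1})$ generated by $zw$. Suppose that the first assertion fails. Then the coefficient in $\upP$ of every squarefree monomial lies in $\Gamma$. Inverting modulo $(y_v^2:v\in V)$ shows that the same holds for $1/\upP$. Hence all coefficients of $1/\upP$ lie in $\Gamma$, and so do all coefficients of $\upP$. This contradicts $\nu_\ell\neq0$. The inequality follows from Lemma \ref{lem:degree}.
\end{proof}

\subsection{A proof of Theorem A}

The equivalence (1) $\Leftrightarrow$ (2) is part of \cite[Theorem B]{Myers}. When these statements hold, $\nu_p=0$ and $b_m=\beta_m$ for all $p$ and $m$, so (3)--(6) hold.

Suppose conversely that $\ell<\infty$. Since $R$ is not regular, every $\beta_m$ is positive. Since $H$ is finite-dimensional and $H\neq k$, every $\tau_p$ is positive. Proposition \ref{prop:gap} then shows that (3) and (4) fail. It also shows that $\nu_p\neq0$ for all $p\geq\ell$.

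Now let $I$ be generated by quadratic monomials. The bigraded algebra $H$ is unchanged when one factors out a regular sequence of linear forms. So it is unchanged by polarization and by removal of unused variables, and $H\cong H^G$ for a graph $G$ with $d$ vertices. Proposition \ref{prop:squarefree} gives $\ell\leq\lfloor d/2\rfloor-2$, so (5) fails. The component found there has total degree $a\leq|U|-1\leq d-1$. Since $R$ is Koszul, Proposition \ref{prop:gap}(2) shows that (6) fails. \qed

\subsection{A proof of Theorem B}

Both cases are instances of one criterion. We may assume that $A$, like $R$, has embedding dimension $n$, so that $K^R=K^A\otimes_AR$.

\begin{prop}\label{prop:ascent}
Let $R=A/J$ with $J\subseteq\mfm_A^2$, and let $Z$ be the kernel of $H(J)\to H^A$. If $H^A$ is strand-Koszul and the $H^A$-modules $H(J)$ and $Z$ have regularity at most $2$, then $H^R$ is strand-Koszul.
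\end{prop}

\begin{proof}
Let $N\cong H(J)/Z$ be the image of $H(J)$ in $H^A$. The exact sequence of differential graded $K^A$-modules
\[
0\to K^A\otimes_AJ\to K^A\to K^R\to0
\]
yields an exact sequence of $H^A$-modules
\[
0\to H^A/N\to H^R\to\Sigma Z\to0.
\]
By \eqref{eqn:reg} we have $\reg N\leq2$, and so $\reg H^A/N\leq1$. The homological shift $\Sigma$ lowers strands by $1$, so $\reg\Sigma Z\leq1$. Hence $\reg_{H^A}H^R\leq1$, and Lemma \ref{lem:regOne} applies to $H^A\to H^R$.
\end{proof}

\begin{lem}\label{lem:linear}
If $H^A$ is strand-Koszul and $A\to S$ is a map of standard graded algebras with a section, then the $H^A$-module $\upH(K^A\otimes_AS)$ has regularity $0$.
\end{lem}

\begin{proof}
Write $A_1=S_1\oplus W$, where $W=\ker(A_1\to S_1)$, and form $K^A$ on a basis adapted to this decomposition. The maps $S\to A\to S$ extend to maps $K^S\to K^A\to K^S$, the second of which kills the exterior variables attached to $W$. Thus $H^S$ is a retract of $H^A$, and $\reg_{H^A}H^S=0$ by Lemma \ref{lem:retract}(2).

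We have $K^A\otimes_AS=K^S\otimes_k\Lambda W$, where $\Lambda^iW$ has bidegree $(i,i)$ and zero differential. The subcomplexes $K^S\otimes_k\Lambda^{\geq i}W$ are $K^A$-submodules. They filter the homology $H^S\otimes_k\Lambda W$ by $H^A$-submodules with quotients $H^S\otimes_k\Lambda^iW$, on which $H^A$ acts through $H^S$. Since $\Lambda^iW$ lies in strand $0$, each nonzero quotient has regularity $0$. Now apply \eqref{eqn:reg}.
\end{proof}

\begin{proof}[Proof of Theorem B]
In case (1), the modules $H(J)$ and $Z$ are concentrated in strand $2$, so they have regularity at most $2$. In case (2), we have $J\cong S(-2)$ for $S=A/(0:f)$, and $Z=H(J)$. This module has regularity $2$ by Lemma \ref{lem:linear}. In both cases Proposition \ref{prop:ascent} applies.
\end{proof}

\begin{remark}\label{rmk:basic}
Case (1) with $A=Q$ covers ideals with a $2$-linear resolution. Case (2) covers a quadric $f$ that is regular on $A$, because $f$ annihilates $H^A$.
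\end{remark}

\section{Classes of algebras with strand-Koszul homology}

In this section we prove Theorem C.

\subsection{Weakly chordal graphs}

Two nonadjacent vertices form a \textit{two-pair} if every induced path between them has exactly two edges. An edge $uv$ of $G$ is a \textit{co-two-pair} if $u,v$ form a two-pair in the complement of $G$.

\begin{prop}\label{prop:edge}
Let $uv$ be a co-two-pair of a graph $G$. If $H^{G-uv}$ is strand-Koszul, then so is $H^G$.
\end{prop}

For weakly chordal $G$, the vanishing of the map on Tor used below is due to Nguyen and Vu \cite[Theorem 5.5]{NguyenVu}, in the form of a Betti splitting. We give a direct argument that applies to any graph.

\begin{proof}
Let $V_0$ be the set of vertices, other than $u$ and $v$, that are adjacent to neither. Set $W=V\setminus(V_0\cup\{u,v\})$.

In the complement of $G$, removing $V_0$ separates $u$ from $v$. Otherwise a shortest remaining path between them would be an induced path with at least three edges. So there is a partition $V\setminus V_0=V_u\sqcup V_v$, with $u\in V_u$ and $v\in V_v$, such that each vertex of $V_u$ is adjacent in $G$ to each vertex of $V_v$.

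Set $A=R_{G-uv}$ and $f=x_ux_v$. Then $(0:f)=(x_i:i\in W)$, and
\[
A/(0:f)=R_{G[V_0]}[x_u,x_v]
\]
is a retract of $A$. The description of $K^A\otimes_AS$ in Lemma \ref{lem:linear} shows that $H(fA)$ is spanned by the classes of the cycles $f\,t_T\,c$. Here $T\subseteq W$, the element $t_T$ is the product of the $t_i$ with $i\in T$, and $c$ is a cycle in the Koszul complex of $R_{G[V_0]}$.

Among the products $x_ix_j$ with $i\in V_u$ and $j\in V_v$, only $x_ux_v$ is nonzero in $A$. Therefore
\[
\bd(t_u\,t_{T\cap V_u})\cdot\bd(t_v\,t_{T\cap V_v})=\pm f\,t_T\quad\text{in }K^A.
\]
So $f\,t_T$ is a boundary in $K^A$, and hence so is $f\,t_T\,c$. Thus $H(fA)\to H^A$ is zero, and Theorem B(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Let $G$ be weakly chordal. If $G$ has no edges, then $H^G=k$. Otherwise its complement is weakly chordal and not complete, and such a graph has a two-pair by a theorem of Hayward, Ho\`ang, and Maffray \cite{HHM}. Deleting a co-two-pair from a weakly chordal graph leaves it weakly chordal; see \cite[Lemma 5.4]{NguyenVu}. By Proposition \ref{prop:edge} and induction on the number of edges, $H^G$ is strand-Koszul.

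If $I$ also contains squares of variables, then polarization attaches a leaf to $G$ for each of them and does not change $H$. The new graph is weakly chordal, because cycles of length at least $5$ and their complements have no vertex of degree less than $2$.
\end{proof}

\subsection{Algebras not defined by monomials}

\begin{lem}\label{lem:initial}
Let $I_0$ be an initial ideal of $I$ with the same Betti numbers as $I$. If $H^{Q/I_0}$ is strand-Koszul, then so is $H$.
\end{lem}

\begin{proof}
Choose integer weights on the variables that define $I_0$, and give $t_i$ the weight of $X_i$. This defines a multiplicative filtration of $K$, finite in each internal degree, with associated graded algebra $K^{Q/I_0}$. Its spectral sequence degenerates because the Betti numbers agree. Thus $\operatorname{gr}H\cong H^{Q/I_0}$ as bigraded algebras. Filtering the bar construction shows that the trigraded Betti numbers of $k$ over $H$ are at most those over $\operatorname{gr}H$.
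\end{proof}

\begin{proof}[Proof of Theorem C(2)--(5)]
(2): The lexicographic initial ideal of the binomial edge ideal of a closed graph is the edge ideal of a weakly chordal graph, by Ene and Zarojanu \cite{EZ}. The two ideals have the same Betti numbers, by Peeva \cite{Peeva}. Apply (1) and Lemma \ref{lem:initial}.

(3): Let $A$ be the quotient of $Q$ by the sum of the two squares. Its graph is a disjoint union of complete graphs, so $H^A$ is strand-Koszul by (1). Since $A_3=0$, the kernel of $A\to R$ is a direct sum of copies of $k(-2)$. Apply Theorem B(1).

(4): We may extend $k$ to its algebraic closure. Then one of the following holds.
\begin{itemize}
\item[(a)] $I=I_0+(q_1,\ldots,q_r)$, where $I_0$ is zero or has a $2$-linear resolution, and $q_1,\ldots,q_r$ is a possibly empty regular sequence of quadrics on $Q/I_0$.
\item[(b)] $R$ has projective dimension $3$ over $Q$.
\item[(c)] $I=I_1+I_2$, where $I_1$ and $I_2$ have $2$-linear resolutions and $\Tor^Q_{i}(Q/I_1,Q/I_2)=0$ for $i>0$.
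\end{itemize}
Indeed, complete intersections and ideals of height one satisfy (a). Koszul almost complete intersections satisfy (a) by Mastroeni's structure theorem \cite{Mastroeni}. The remaining ideals have height two and four generators. They fall into the four types of Mantero and Mastroeni \cite[Theorem 3.1]{ManteroMastroeni}, which satisfy (a), (a), (b), and (c), respectively.

Case (a) follows from Remark \ref{rmk:basic}. Case (b) is covered by Myers' result for Koszul algebras of codepth at most $3$ \cite[\S3.1]{Myers}. In case (c), the algebra $H$ is the graded tensor product of the strand-Koszul algebras $H^{Q/I_1}$ and $H^{Q/I_2}$, so it is strand-Koszul.

(5): Let $c$ be the codimension. By Avramov and Golod \cite{AvramovGolod}, $H$ is a Poincar\'e duality algebra with socle $H_{c,c+2}$. Strand $2$ is dual to strand $0$, so it equals the socle. As $c\geq2$, there is a nonzero $\zeta\in H_{1,2}$. We have $\zeta^2=0$, and by duality $\zeta H$ contains strand $2$. This is the condition used by Croll et al.\ \cite{Croll} to prove that $R$ is Koszul.

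Over $\Lambda=k[\zeta]/(\zeta^2)$, the module $H$ is a direct sum of shifts of $\Lambda$ and $k$, and it is generated in strands $0$ and $1$. Hence $\reg_\Lambda H\leq1$, and Lemma \ref{lem:regOne} applies.
\end{proof}

\subsection{Graphs with one cycle}

Let $G$ be the cycle on $V=\bbz/n$ with $n\geq6$, and let $H=H^G$. An \textit{arc} is a proper set of consecutive vertices, and its length is its cardinality. We use the following facts from \cite[\S3]{BDGMS}. The first two rest on computations of Jacques, and the third is \cite[Theorem 3.15]{BDGMS}.
\begin{itemize}
\item[(F1)] Let $U\subsetneq V$ have maximal arcs of lengths $r_1,\ldots,r_e$. If some $r_i\equiv1\pmod3$, then $H_U=0$. Otherwise $H_U$ has dimension $1$ and lies in strand $\sum_i\lceil r_i/3\rceil$.
\item[(F2)] The space $H_V$ lies in the strand given by the integer nearest to $n/3$. It has dimension $2$ if $3\mid n$, and dimension $1$ otherwise.
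\item[(F3)] For $U\subsetneq V$, the space $H_U$ is spanned by products of elements of the linear strand. The same holds for $H_V$ if $n\not\equiv1\pmod3$.
\end{itemize}

\begin{thm}\label{thm:cycles}
The Koszul homology of the $n$-cycle is strand-Koszul if and only if $n\in\{3,4,5,6,8\}$. For every other $n$, the number $\ell$ equals $1$, $2$, or $3$ according as $n\equiv1$, $0$, or $2\pmod3$.
\end{thm}

\begin{proof}
Theorem A(5) applies with $p=0$ when $n\leq5$. By (F3), it applies with $p=1$ when $n=6$.

Let $n\geq7$. The linear strand has a basis with one class for each arc of length $2$ or $3$. We call these arcs \textit{dominoes} and \textit{triominoes}. Up to sign, the monomials of squarefree multidegree $U$ in these classes correspond to tilings of $U$. From (F1) and (F3) we obtain three rules.
\begin{itemize}
\item The product of two adjacent dominoes is zero.
\item If $U\subsetneq V$ has a tiling by triominoes, then that tiling is unique and its product is nonzero.
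\item The two tilings of an arc of length $5$ have nonzero, proportional products.
\end{itemize}
For the last rule, (F3) shows that one product is nonzero, and a reflection exchanges the two. We call the resulting quadratic relation a \textit{slide}. It moves a domino three places past a triomino. Let $\widehat H$ be the algebra generated by the linear strand subject only to the quadratic relations of $H$.

\smallskip
\textit{The case $n=3m+1$.} The space $H_V$ is nonzero and lies in strand $m$, but $m$ tiles cannot cover $V$. Hence $\ell=1$.

\smallskip
\textit{The case $n=3m$.} By (F3) we have $\ell\geq2$. In strand $m$ and multidegree $V$ there are three tilings, all by triominoes. The only quadratic relation in the multidegree of two disjoint triominoes says that they commute. So this component of $\widehat H$ has dimension $3$, whereas $H_V$ has dimension $2$. Hence $\ell=2$.

\smallskip
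\textit{The case $n=3m+2$.} Again $\ell\geq2$. A tiling of $V$ with two or more dominoes vanishes in $\widehat H$, because one domino can be slid until it meets another. The $n$ tilings with one domino are connected by slides, because $3$ is prime to $n$. So $\widehat H_V\to H_V$ is an isomorphism, and $\Tor_2^H(k,k)_V$ has no nonlinear part. The same holds in each multidegree $U\subsetneq V$, by \eqref{eqn:induced} and Theorem C(1). Proposition \ref{prop:squarefree} now gives $\ell\geq3$. For $n=8$, Theorem A(5) shows that $H$ is strand-Koszul.

It remains to prove that $\ell=3$ when $m\geq3$. Give an element of strand $s$ and internal degree $j$ the \textit{weight} $3s-j$. By (F1) and (F2), all weights in $H$ are nonnegative. Let $C$ and $N$ be the parts of weight $0$ and $1$. The algebra $C$ is generated by the triominoes, and the $C$-module $N$ by the dominoes.

The bar constructions of $H$ and $C\ltimes N$ agree in weight $1$. By Lemma \ref{lem:retract}(3), the part of $\upP^H_k$ of weight $1$ is therefore $z\upP^C_N\upP^C_k$. An element of weight $1$ and multidegree $V$ has strand $m+1\geq4$. So it suffices to show that $\Tor_2^C(k,N)_V\neq0$.

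Consider the complex $F_1\to F_0\to N\to0$, where $F_0$ is the free $C$-module on the dominoes and $F_1$ is the free $C$-module on the slides. For $U\subseteq V$, let $\Delta_U$ be the graph whose vertices are the tilings of $U$ with exactly one domino, with an edge for each slide between two of them. The vertices index a basis of $(F_0)_U$, and the edges index a basis of $(F_1)_U$. Each edge maps to a combination of its two ends with nonzero coefficients.

The graph $\Delta_U$ is empty or a path when $U\neq V$, and $\Delta_V$ is an $n$-cycle. Suppose that $\Delta_U$ is nonempty. Since it is connected, the cokernel of $(F_1)_U\to(F_0)_U$ has dimension at most $1$. This cokernel maps onto $N_U$, which has dimension $1$. Hence the complex is exact in all squarefree multidegrees. Counting vertices and edges shows that the kernel of $(F_1)_U\to(F_0)_U$ is zero for $U\neq V$ and has dimension $1$ for $U=V$. Thus, in squarefree multidegrees, $F_1\to F_0$ is a minimal presentation of $N$ with a minimal second syzygy in multidegree $V$. So $\Tor_2^C(k,N)_V\neq0$.
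\end{proof}

For $n=7,9,11$ we obtain $\ell=\lfloor n/2\rfloor-2$, which is the sharpness claimed after Theorem A.

\begin{proof}[End of the proof of Theorem C]
Let $G$ have exactly one cycle. This cycle is an induced subgraph. If $H^G$ is strand-Koszul, then so is the Koszul homology of the cycle, by \eqref{eqn:induced} and Lemma \ref{lem:retract}(2).

Conversely, $G$ is built from its cycle by adding isolated vertices and leaves. An isolated vertex does not change the Koszul homology. Let $v$ be a leaf attached to $u$. In the complement, every neighbor of $u$ is a neighbor of $v$, so $uv$ is a co-two-pair. Proposition \ref{prop:edge} and Theorem \ref{thm:cycles} finish the proof.
\end{proof}

\section{The quasi-formality condition}

We show that quasi-formality in Theorem A(2) cannot be omitted for domains, and that it cannot be replaced by formality for edge ideals.

\subsection{A proof of Theorem D}

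Here $k=\bbc$, and we set $R(X,L)=\bigoplus_{j\geq0}\upH^0(X,L^j)$. We prove Koszulness for one special curve and pass to a very general one, whose linear strand is too short to generate $H$. Two published results are needed.
\begin{itemize}
\item[(G1)] Let $P$ be a standard bigraded polynomial ring, and let $c,c'\geq1$. The algebra $\bigoplus_{j\geq0}P_{(cj,\,c'j)}$ is Koszul. For $0\leq u<c$ and $0\leq u'<c'$, the module $\bigoplus_{j\geq0}P_{(cj+u,\,c'j+u')}$ has a linear resolution over it. See \cite[\S6]{CHTV} and \cite{Blum}.
\item[(G2)] Let $X$ be a general curve of genus $g=2i+1$, and let $L$ be a general line bundle of degree $2g$ on $X$. Then $H_{i,i+1}=0$ for the ring $R(X,L)$. This is the divisorial case of \cite[Theorem 1.3]{FK}. Farkas and Kemeny prove that $H_{i-1,i+1}=0$, and the two spaces have the same dimension \cite[\S2]{FK}.
\end{itemize}

\begin{lem}\label{lem:special}
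For each $e\geq1$ there is a pair $(X,L)$ of genus $g=12e+3$ and degree $2g$ such that $R(X,L)$ is Koszul.
\end{lem}

\begin{proof}
Let $X\subset\bbp^1\times\bbp^1$ be a smooth curve of bidegree $(4,4e+2)$, and let $L=\mathcal O_X(3,3e)$. The genus is $3(4e+1)=g$, and the degree is $3(4e+2)+12e=2g$.

Let $P$ be the bigraded coordinate ring of $\bbp^1\times\bbp^1$, and set $A=\bigoplus_jP_{(3j,\,3ej)}$. The kernel of $\mathcal O(3j,3ej)\to L^j$ is
\[
\mathcal O(3j-4,\;3ej-4e-2).
\]
By the K\"unneth formula, this sheaf has $\upH^1=0$ for all $j\geq0$, and $\upH^0=0$ for $j=0,1$. Hence $R(X,L)=A/J$, where
\[
J(2)\cong\bigoplus_{j\geq0}P_{(3j+2,\;3ej+2e-2)}.
\]
By (G1), the algebra $A$ is Koszul and $\reg_AJ=2$. So $\reg_A(A/J)\leq1$, and Lemma \ref{lem:regOne} applies.
\end{proof}

\begin{proof}[Proof of Theorem D]
The moduli space of pairs of genus $g$ and degree $2g$ is irreducible. Choose a family $(\pi\colon\mathcal X\to T,\mathcal L)$ over an irreducible variety $T$ in which every such pair occurs. Since $2g>2g-2$, the sheaves $\pi_*\mathcal L^j$ are locally free and commute with base change.

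In each internal degree $j$, the normalized bar constructions of the rings $R(X,L)$ therefore form a finite complex of vector bundles on $T$. So the vanishing of $\Tor_p^{R(X,L)}(k,k)_j$ is an open condition. For $p\neq j$ it is nonempty by Lemma \ref{lem:special}. Thus $R=R(X,L)$ is Koszul, and in particular standard graded, outside a countable union of proper closed subsets. Such a union does not cover $T(\bbc)$. After enlarging it, we may assume that (G2) holds as well.

As the section ring of an ample line bundle on a smooth curve, $R$ is a normal Cohen--Macaulay domain of dimension $2$. By Riemann--Roch, its Hilbert series is
\[
\frac{1+(g-1)t+gt^2}{(1-t)^2}.
\]
An artinian reduction has embedding dimension $g-1$, and its component of degree $2$ lies in the socle. Hence $\dim_kH_{g-1,g+1}=g$, and this space lies in strand $2$.

On the other hand, $H_{i,i+1}=0$ for $i=(g-1)/2$. By minimality of the free resolution of $R$ over $Q$, it follows that $H_{p,p+1}=0$ for all $p\geq i$. A nonzero product of two elements of the linear strand therefore has homological degree at most $2(i-1)=g-3$. So no nonzero element of $H_{g-1,g+1}$ lies in the subalgebra generated by the linear strand. Thus $H$ is not strand-Koszul, and $K$ is not quasi-formal by Theorem A.
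\end{proof}

\subsection{Formality}

Strand-Koszulness of $H$ does not force $K$ to be formal; a Pfaffian example is noted in \cite{SVW}. For edge ideals over $\mathbb Q$, the implication was conjectured by Vylegzhanin \cite[Conjecture 6.14]{Vylegzhanin} in the language of moment-angle complexes. A counterexample results from combining Myers' theorem on paths with a Massey product of the kind found by Denham and Suciu \cite{DenhamSuciu}. We record the computation.

\begin{remark}
Let $G$ be the path on the vertices $1,\ldots,6$, so that $H$ is strand-Koszul. The cycles $c_1=x_2t_1$, $c_2=x_3t_4$, and $c_3=x_5t_6$ satisfy
\[
c_1c_2=0\quad\text{and}\quad c_2c_3=\bd(x_5t_3t_4t_6).
\]
Their Massey product therefore contains, up to sign, the class of $(x_2t_1t_3)(x_5t_4t_6)$. This is the product of two disjoint triominoes, so it is nonzero. The indeterminacy $[c_1]H+H[c_3]$ vanishes in this multidegree, because $H_{\{3,4,5,6\}}=H_{\{1,2,3,4\}}=0$ by (F1). Hence the Massey product does not contain $0$, and $K$ is not formal.
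\end{remark}

\end{document}
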